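\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\slo}{\operatorname{sl}}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title[Models via singular scaling]{Canonical models on weakly pseudoconvex domains\\ via singular scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

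\begin{abstract}
We construct canonical models for hyperbolic holomorphic self-maps, and canonical pre-models at boundary repelling fixed points, on every transversal holomorphic preimage of a strongly convex domain. This class contains all strongly pseudoconvex domains and all smooth sum of squares domains. The models are linear dilations of Siegel domains over weighted homogeneous cones, which can be singular. We also exhibit an affine self-map of a real-analytic domain in $\C^3$ with no canonical Kobayashi hyperbolic semi-model. The proofs rescale the Carath\'eodory geometry of the domain to a singular complex space.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $f$ be a holomorphic self-map of the ball $\B^q$. A point $\xi\in\partial\B^q$ is a {\sl boundary regular fixed point} if $f(z)\to\xi$ as $z\to\xi$ along the inner normal and the {\sl dilation}
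$$\lambda_\xi:=\liminf\frac{\operatorname{dist}(f(z),\partial\B^q)}{\operatorname{dist}(z,\partial\B^q)},$$
taken along the same normal, is finite. The point is {\sl repelling} if $\lambda_\xi>1$. The map is {\sl hyperbolic} if its orbits go to infinity with positive speed in the Kobayashi distance. They then converge to a boundary regular fixed point with $\lambda_\xi<1$, the {\sl Denjoy--Wolff point}. We use the same definitions on any bounded domain with $C^2$ boundary.

In both situations the dynamics is described by an automorphism of a Siegel half-space $\HH^k=\{(w,u)\in\C\times\C^{k-1}\colon\im w>|u|^2\}$. For the disc this goes back to Valiron \cite{Va} and Poggi-Corradini \cite{PC}. For the ball it is due to Arosio, Bracci and Guerini \cite{AB,Ar,AG}. Altavilla, Arosio and Guerini then reached strongly convex domains. (We place the fixed point at the origin of $\HH^k$ rather than at infinity.)

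\begin{teo}[\cite{AAG}]\label{known}
Let $f$ be a holomorphic self-map of a bounded strongly convex domain $\Omega\subset\C^q$ with $C^4$ boundary. Assume that $f$ is hyperbolic with Denjoy--Wolff point $\xi$ (resp.\ that $\xi$ is a boundary repelling fixed point). Then there are $1\le k\le q$, an automorphism
$$\tau(w,u)=(\lambda_\xi w,\lambda_\xi^{1/2}e^{i\theta_1}u_1,\dots,\lambda_\xi^{1/2}e^{i\theta_{k-1}}u_{k-1})$$
of $\HH^k$, and a holomorphic map $\ell\colon\Omega\to\HH^k$ with $\ell\circ f=\tau\circ\ell$ (resp.\ $\ell\colon\HH^k\to\Omega$ with $f\circ\ell=\ell\circ\tau$). The triple $(\HH^k,\ell,\tau)$ is determined by a universal property.
\end{teo}

The proof uses that the squeezing function tends to $1$ at the boundary, and an egg domain is given in \cite{AAG} to show that otherwise the model need not be a ball. Later work on Gromov hyperbolic spaces \cite{AFGG,AFGK} provides a Julia lemma and backward orbits on strongly pseudoconvex domains and on some domains of finite type, but it does not produce holomorphic models at weakly pseudoconvex points. Do such models exist, and what do they look like? We answer both questions for the following class.

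\begin{definition}
A bounded domain $\Omega\subset\C^q$, $q\ge2$, with $C^2$ boundary is a {\sl pull-back domain} if it has a defining function $r\circ\Psi$, where $\Psi$ is a holomorphic map from a neighborhood of $\overline\Omega$ to $\C^N$, and $r$ is $C^2$ with positive definite real Hessian on a convex neighborhood of $\Psi(\overline\Omega)$.
\end{definition}

By Forn\ae ss's embedding theorem \cite{Fo}, a strongly pseudoconvex domain with $C^2$ boundary is the transversal preimage of a strongly convex domain under a holomorphic embedding, so it is a pull-back domain. With $r(y)=|y|^2-1$ we get all domains with a defining function $\sum|\Psi_j|^2-1$, the bounded counterparts of Kohn's special domains \cite{Ko}. These can have any finite type, and they need not be convexifiable or semiregular.

The models are as follows. A {\sl cone} is an algebraic set $K\subset\C^l$, invariant under an action $a\cdot u=(a^{k_1}u_1,\dots,a^{k_l}u_l)$ of $\C^*$ with positive weights, together with a polynomial map $v\colon K\to\C^N$ such that $v(a\cdot u)=a^\kappa v(u)$ and $v^{-1}(0)=\{0\}$. The {\sl Siegel domain over $K$} is
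$$\HH_K:=\{(w,u)\in\C\times K\colon\im w>|v(u)|^2\}.$$
A {\sl dilation of ratio $\lambda$} is an automorphism of $\HH_K$ of the form
$$\tau(w,u)=(\lambda w,\lambda^{k_1/2\kappa}e^{i\theta_1}u_1,\dots,\lambda^{k_l/2\kappa}e^{i\theta_l}u_l).$$
We write $c_Y$ for the Carath\'eodory distance of $Y$. We prove the following two theorems.

\begin{teo}[Forward iteration]\label{mainF}
Let $f$ be a hyperbolic holomorphic self-map of a pull-back domain $\Omega\subset\C^q$. Then its orbits converge to a boundary regular fixed point $\xi$ with $\lambda_\xi<1$. There are an irreducible Siegel domain $\HH_K$ of dimension $1\le k\le q$, a dilation $\tau$ of ratio $\lambda_\xi$, and a holomorphic map $\ell\colon\Omega\to\HH_K$ of generic rank $k$ such that
$$\ell\circ f=\tau\circ\ell,\qquad c_{\HH_K}(\ell(x),\ell(y))=\lim_{n\to\infty}c_\Omega(f^n(x),f^n(y)).$$
The set $\bigcup_n\tau^{-n}(\ell(\Omega))$ is dense in $\HH_K$. Every semi-conjugacy of $f$ with an automorphism of a Carath\'eodory complete space factors uniquely through $(\HH_K,\ell,\tau)$.
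\end{teo}

\begin{teo}[Backward iteration]\label{mainB}
Let $f$ be a holomorphic self-map of a pull-back domain $\Omega\subset\C^q$, and let $\zeta$ be a boundary repelling fixed point. There are a Siegel domain $\HH_K$ of dimension $1\le k\le q$, a dilation $\tau$ of ratio $\lambda_\zeta$, and a holomorphic map $\ell\colon\HH_K\to\Omega$ such that
$$f\circ\ell=\ell\circ\tau.$$
The map $P\mapsto(\ell(\tau^{-m}(P)))_{m\ge0}$ is a bijection from $\HH_K$ onto the set of backward orbits with bounded step converging to $\zeta$. Every pre-model associated with $\zeta$ factors uniquely through $(\HH_K,\ell,\tau)$.
\end{teo}

At a strongly pseudoconvex point $\HH_K=\HH^k$, and we get the normal form of Theorem \ref{known}. In general the statements differ from Theorem \ref{known} in two ways. First, the forward model of \cite{Ar,AAG} is a {\sl canonical Kobayashi hyperbolic semi-model}, and we do not claim this. Second, our base spaces may be singular. The next result shows that neither difference can be removed.

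\begin{teo}\label{examples}
\begin{enumerate}
\item For $0<\lambda<1$, the map $f(w,x)=(1+\lambda(w-1),\lambda^{1/4}x)$ is a hyperbolic self-map of
$$\Omega=\{|w|^2+|x_1|^4+|x_1x_2|^2+|x_2|^6<1\}\subset\C^3.$$
It has no canonical Kobayashi hyperbolic semi-model, even if the base is allowed to be singular.
\item Let $K\subset\C^n$ be the zero set of any finite family of nonconstant homogeneous polynomials. There is a polynomial self-map of a real-analytic pull-back domain in $\C^{n+1}$ whose canonical pre-model at some repelling point is the weak normalization of a Siegel domain over $K$.
\end{enumerate}
\end{teo}

The domain in (1) is a variant of Herbort's example \cite{He}. Its Kobayashi geometry collapses along complex lines under rescaling, so the usual scaling method \cite{Pi} gives no hyperbolic limit. Our main tool is that {\sl bounded holomorphic functions} still converge. Their limits live on a Siegel domain over a singular cone $K_\xi$ attached to the boundary point. Once this is known, the retraction argument of Forn\ae ss--Sibony \cite{FS}, in the form given to it in \cite{Ar,AAG}, yields the models as retracts of $\HH_{K_\xi}$. A Julia lemma on $\HH_{K_\xi}$ then puts them in linear form.

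The results do not cover all domains of finite type, since the construction of $K_\xi$ uses the map $\Psi$. Parabolic maps are not treated either.

\section{Background}

\subsection{Complex spaces}
Complex spaces are reduced. We write $\HH$ for the upper half-plane and normalize the Kobayashi and Carath\'eodory distances by $k_\HH(i,it)=c_\HH(i,it)=|\log t|$. On a connected space $Y$ the pseudodistance $c_Y$ is finite and continuous. We call $Y$ {\sl Carath\'eodory complete} if $c_Y$ is a distance which induces the topology and has compact closed balls.

A space is {\sl weakly normal} if a continuous function on an open subset is holomorphic as soon as it is holomorphic off a nowhere dense analytic set, or equivalently as soon as its graph is analytic. Manifolds are weakly normal, and so are holomorphic retracts of weakly normal spaces. Every space has a {\sl weak normalization}, which is homeomorphic to it and to which holomorphic maps from weakly normal spaces lift; see \cite{AN,Fi}.

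On a Siegel domain $\HH_K$ we put
$$D(w,u):=\im w-|v(u)|^2,\qquad\Delta_t(w,u):=(tw,t^{1/2\kappa}\cdot u),\quad t>0.$$
The maps $\Delta_t$ are automorphisms. We denote the vertex of $K$ by $o$. The map $v$ is proper and finite, so $(w,v)\colon\HH_K\to\HH^{N+1}$ is proper. The functions $1/(w+i)$ and $u_j/(w+i)^s$ are bounded for $s$ large, and they embed $\HH_K$. Hence $\HH_K$ is Carath\'eodory complete. It is connected because $K$ is contracted to $o$.

\subsection{Pull-back domains}
From now on $\Omega$ is a pull-back domain and $\delta:=-r\circ\Psi$. For $p\in\partial\Omega$ the fiber $\Psi^{-1}(\Psi(p))$ is a compact analytic subset of $\partial\Omega$, hence finite. Set
$$L_p(z):=-2i\sum_j\frac{\partial r}{\partial y_j}(\Psi(p))\,(\Psi_j(z)-\Psi_j(p)).$$
Strong convexity gives $\varepsilon_0>0$ such that
\begin{equation}\label{support}
\im L_p\ge\delta+\varepsilon_0|\Psi-\Psi(p)|^2\quad\text{on }\overline\Omega.
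\end{equation}
In particular $L_p$ maps $\Omega$ to $\HH$.

Let $\nu_p$ be the complex normal vector with $dL_p(\nu_p)=1$. For a large $R$ independent of $p$, the formula
$$\varphi_p(\eta):=p+\frac{\eta}{1-iR\eta}\,\nu_p$$
defines a holomorphic map $\HH\to\Omega$, with $L_p(\varphi_p(\eta))=\eta+O(|\eta|^2)$ and $\delta(\varphi_p(\eta))=\im\eta+O(|\eta|^2)$. The curve $\varphi_p(it)$ runs along the inner normal. Every point near $\partial\Omega$ is of the form $\varphi_p(it)$ with $t$ small. Therefore, for fixed $z_0$,
\begin{equation}\label{upper}
k_\Omega(z_0,z)\le-\log\delta(z)+C.
\end{equation}

\begin{lemma}\label{est}
We have $c_\Omega(x,y)\ge|\log(\delta(x)/\delta(y))|-C_0$, so $\Omega$ is Carath\'eodory complete. For every $B$ there is $C$ such that, if $c_\Omega(x,y)\le B$, then
\begin{enumerate}
\item $|\Psi(x)-\Psi(y)|\le C\delta(x)^{1/2}$,
\item $|L_\xi(x)-L_\xi(y)|\le C\big(\delta(x)+|\Psi(x)-\Psi(\xi)|\,\delta(x)^{1/2}\big)$ for all $\xi\in\partial\Omega$,
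\item $|x-y|\to0$ as $\delta(x)\to0$, uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $x=\varphi_p(it)$ with $t$ small. The Schwarz lemma for $L_p$ gives $|L_p(y)|\le Ce^{c_\Omega(x,y)}t$. With \eqref{support} this yields the first claim and (1). For (2), note that $L_\xi-L_p$ is an affine function of $\Psi$ whose linear part has norm $O(|\Psi(p)-\Psi(\xi)|)$.

If (3) fails, there are $x_m\to\xi\in\partial\Omega$ and $y_m\to\xi'\ne\xi$ at bounded distance. By (1), $\Psi(\xi')=\Psi(\xi)$. Take a polynomial $g$ with $g(\xi)=1$, $g(\xi')=-1$ and $|g|\le1$ on the fiber through $\xi$. By \eqref{support}, $\sup_\Omega|ge^{isL_\xi}|\to1$ as $s\to+\infty$. For fixed $s$, the values of $ge^{isL_\xi}$ at $x_m$ and $y_m$ tend to $1$ and $-1$. Hence $c_\Omega(x_m,y_m)\to\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{kor}
Let $x_j\to\xi\in\partial\Omega$, with $c_\Omega(x_j,x_{j+1})\le B$ and $\delta(x_j)\le\theta^j\delta(x_0)$ for all $j\ge0$, where $\theta<1$. Then $|L_\xi(x_0)|\le C\delta(x_0)$, with $C$ depending only on $B$ and $\theta$.
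\end{lemma}
\begin{proof}
Summing Lemma \ref{est}(1) gives $|\Psi(x_j)-\Psi(\xi)|\le C\delta(x_0)^{1/2}$ for all $j$. Now sum Lemma \ref{est}(2).
\end{proof}

\subsection{Boundary fixed points}
We need a Julia--Wolff--Carath\'eodory theorem along the normal.

\begin{lemma}\label{jwc}
Let $f\colon\Omega\to\Omega$ be holomorphic and let $\xi\in\partial\Omega$. Assume that
$$\Lambda:=\liminf_{z\to\xi}\delta(f(z))/\delta(z)<\infty,$$
and that $\xi$ is a cluster point of $\gamma(t):=f(\varphi_\xi(it))$ as $t\to0$. Then $\xi$ is a boundary regular fixed point with $\lambda_\xi=\Lambda>0$, and
$$L_\xi(\gamma(t))/t\to i\Lambda,\qquad|\Psi(\gamma(t))-\Psi(\xi)|^2=o(t).$$
\end{lemma}
\begin{proof}
Let $z_j=\varphi_{p_j}(it_j)\to\xi$ realize the lower limit. Write $f(z_j)=\varphi_{p'_j}(it'_j)$ with $t'_j/t_j\to\Lambda$, and assume $p_j'\to p'$. The self-maps $G_j:=L_{p'_j}\circ f\circ\varphi_{p_j}$ of $\HH$ converge to $G:=L_{p'}\circ f\circ\varphi_\xi$, and $G_j(it_j)=it'_j(1+o(1))$. The Schwarz--Pick inequality gives in the limit
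$$\frac{|G(\eta)|^2}{\im G(\eta)}\le\Lambda\frac{|\eta|^2}{\im\eta}.$$
So $\Lambda>0$, and by the one variable Julia--Wolff--Carath\'eodory theorem $G(it)/it\to\Lambda'\le\Lambda$.

By \eqref{support}, $\Psi(\gamma(t))\to\Psi(p')$. The cluster set of $\gamma$ is thus a connected subset of a finite fiber, and it contains $\xi$. Hence $\gamma(t)\to\xi$ and $L_{p'}=L_\xi$. The remaining claims follow from
\[(\Lambda-o(1))t\le\delta(\gamma(t))\le\im G(it)-\varepsilon_0|\Psi(\gamma(t))-\Psi(\xi)|^2.\qedhere\]
\end{proof}

In particular the lemma applies at every boundary regular fixed point.

\section{The scaling limit}

\subsection{The cone at a boundary point}
Fix $\xi\in\partial\Omega$ and let $n:=q-1$. By Taylor's formula,
$$r(\Psi(\xi)+y)=-\im W(y)+|Ay|^2+o(|y|^2),$$
with $W$ a holomorphic quadratic polynomial and $A$ invertible. Put $w:=W(\Psi-\Psi(\xi))$, so that $w=L_\xi+O(|\Psi-\Psi(\xi)|^2)$. Let $x\in\C^n$ be a linear projection of $z-\xi$ with kernel $\C\nu_\xi$. Then $(w,x)$ are coordinates at $\xi$. Let $h(x)$ be the value of $A(\Psi-\Psi(\xi))$ at $(0,x)$. The germ $h$ has an isolated zero, $A(\Psi-\Psi(\xi))=h(x)+O(|w|)$, and
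\begin{equation}\label{local}
\delta=\im w-|h(x)|^2+o(|w|+|h(x)|^2).
\end{equation}

Let $U$ be a small connected neighborhood of $0\in\C^n$. For $\kappa\ge1$, let $\cX_\kappa$ be the normalization of the closure in $U\times\C\times\C^N$ of
$$\{(x,\sigma,v)\colon\sigma\ne0,\ h(x)=\sigma^\kappa v\}.$$
The part of the closure over $\sigma=0$ is $\{0\}\times\{0\}\times V$, where $V\subset\C^N$ is a homogeneous algebraic set of pure dimension $n$. Choose $\kappa$ divisible by the vanishing orders of $\sigma$ along the components of $\{\sigma=0\}$ in $\cX_1$, and set
$$\cX:=\cX_\kappa,\qquad K_\xi:=\{\sigma=0\}\subset\cX.$$
Then {\sl $\sigma$ vanishes to first order along every component of $K_\xi$}. Indeed, at a generic point of a component in $\cX_1$ the parameter is $s^j$ for a coordinate $s$. The equation $s^j=\sigma^\kappa$ splits into the smooth branches $s=\omega\sigma^{\kappa/j}$, $\omega^j=1$.

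We identify $\cX\setminus K_\xi$ with $U\times\C^*$ and write its points as $[x,\sigma]$. The action $a\cdot(x,\sigma,v)=(x,\sigma/a,a^\kappa v)$ of $\C^*$ lifts to $\cX$.

Choose a linear map $\pi\colon\C^N\to\C^n$ with $\ker\pi\cap V=\{0\}$. After shrinking $U$, we have $|h|\le C|\pi\circ h|$, and $\pi\circ h$ is a finite map of $U$ onto a ball of radius $\varepsilon$ which vanishes only at $0$. With $y:=\pi(v)$, the map
$$\Pi:=(\sigma,y)\colon\cX\to\{(\sigma,y)\in\C\times\C^n\colon|\sigma^\kappa y|<\varepsilon\}$$
is a finite branched covering. In particular $\Pi$ is open and $\cX$ is Stein. There is exactly one point over $(\sigma,0)$ for $\sigma\ne0$. By openness there is exactly one point $o$ over $(0,0)$.

Thus $v$ is proper on $K_\xi$ and vanishes only at $o$, and $a\cdot u\to o$ as $a\to0$. We give $K_\xi$ its weakly normal structure. Expanding in Fourier series under the circle action, we find a local embedding at $o$ by homogeneous functions, and it extends to $K_\xi$ by the action. So $K_\xi$ is a cone, and we define the weakly normal space
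$$\cZ:=\HH_{K_\xi}.$$
The cone $K_\xi$ is a geometric form of the graded ring that Samuel and Rees attach to the integral closures of the powers of the ideal $(h)$; see \cite{LT}. We do not use that theory.

The next lemma is the standard connectedness of Milnor fibers of a reduced function on a normal space.

\begin{lemma}\label{conn}
Every $u\in K_\xi$ has arbitrarily small neighborhoods $O'\subset\cX$ which are branched coverings of a polydisc via $\Pi$, and such that $O'\cap\{\sigma=\sigma_0\}$ is connected for all small $\sigma_0\ne0$.
\end{lemma}
\begin{proof}
At a generic point of $K_\xi$, the functions $(\sigma,y)$ are coordinates on $\cX$. So the branch locus of $\Pi$ does not contain $\{\sigma=0\}$. After a linear change of $y$ we can choose a small polydisc $T\times E$ centered at $\Pi(u)$, where $E$ is a disc in the variable $y_1$, with the following property. The branch locus lies in the zero set of a Weierstrass polynomial $b$ in $y_1$, without multiple factors, whose roots stay in a compact subset of $E$.

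Let $O'$ be the component of $\Pi^{-1}(T\times E)$ containing $u$, and let $T^*\subset T$ be the complement of the discriminant of $b$. The set $F:=(T^*\times E)\setminus\{b=0\}$ is a bundle of punctured discs over $T^*$. It has a section $y_1=\mathrm{const}$ near $\partial E$. Since $O'$ is normal and connected, $\pi_1(F)$ acts transitively on the sheets. The section extends to the simply connected $T$ without meeting $\{b=0\}$, so its loops act trivially. Hence the loops in one punctured disc already act transitively.

For small $\sigma_0\ne0$ the slice $\{\sigma=\sigma_0\}$ contains such a punctured disc. The part of $O'\cap\{\sigma=\sigma_0\}$ over $\{b\ne0\}$ is therefore connected, and it is dense.
\end{proof}

\subsection{Convergence}
Fix a sequence $t_m\to0^+$. To avoid extracting subsequences, limits in $m$ are taken along a fixed free ultrafilter. Near $\xi$ define
$$S_m(w,x):=(w/t_m,[x,t_m^{1/2\kappa}])\in\C\times\cX,$$
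so that $v\circ S_m=h/\sqrt{t_m}$. We write $z_m\lto P$ if $z_m\in\Omega$, $z_m\to\xi$ and $S_m(z_m)\to P\in\cZ$. By \eqref{local} we then have $\delta(z_m)/t_m\to D(P)$. For instance,
$$a_m:=\varphi_\xi(it_m)\lto(i,o).$$
Replacing $t_m$ by $st_m$ replaces the limit $P$ by $\Delta_{1/s}(P)$.

\begin{lemma}\label{osc}
Let $P\in\cZ$ and $\varepsilon>0$. There is a neighborhood $O$ of $P$ in $\C\times\cX$ such that, for large $m$, we have $S_m^{-1}(O)\subset\Omega$ and every holomorphic $g\colon\Omega\to\D$ has oscillation at most $\varepsilon$ on $S_m^{-1}(O)$.
\end{lemma}
\begin{proof}
Let $O_0$ be the product of a small disc with a neighborhood from Lemma \ref{conn}. By \eqref{local}, $S_m^{-1}(O_0)\subset\Omega$ for large $m$. This set is a branched covering of a fixed polydisc in the variables $(w/t_m,y)$, of degree at most some $\mu$ independent of $m$.

The coefficients of the characteristic polynomial of $g$ with respect to this covering are holomorphic and bounded by $2^\mu$. They are therefore equicontinuous, uniformly in $g$ and $m$. If $O\subset O_0$ is small, all values of $g$ on $S_m^{-1}(O)$ lie within $\varepsilon/2\mu$ of the at most $\mu$ roots over the center. By Lemma \ref{conn} we can choose $O$ so that $S_m^{-1}(O)$ is connected for large $m$. The claim follows.
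\end{proof}

\begin{prop}\label{scal}
\begin{enumerate}
\item Every point of $\cZ$ is the limit of some sequence. If
$$z_m\to\xi,\qquad\delta(z_m)\ge t_m/C,\qquad|L_\xi(z_m)|\le Ct_m,$$
then $(z_m)$ has a limit, in a compact subset of $\cZ$ depending only on $C$. These conditions hold with $C=C(B)$ if $c_\Omega(z_m,a_m)\le B$.
\item If $z_m\lto P$ and $z'_m\lto P'$, then $\lim c_\Omega(z_m,z'_m)\le c_\cZ(P,P')$.
\item Let $Q$ be Carath\'eodory complete and let $g_m\colon\Omega\to Q$ be holomorphic, with $(g_m(a_m))$ relatively compact. There is a holomorphic map $g\colon\cZ\to Q$ such that $g_m(z_m)\to g(P)$ whenever $z_m\lto P$.
\item Let $Y$ be connected and weakly normal, and let $\gamma_m\colon Y\to\Omega$ be holomorphic, with $c_\Omega(\gamma_m(y_0),a_m)$ bounded for some $y_0$. There is a holomorphic map $\gamma\colon Y\to\cZ$ such that $\gamma_m(y)\lto\gamma(y)$ for all $y$.
\end{enumerate}
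\end{prop}
\begin{proof}
(1) The first claim follows from the openness of $\Pi$ and \eqref{local}. Under the three conditions, \eqref{support} gives $|w|+|h|^2\le C't_m$ at $z_m$. Since $\Pi$ is proper, $S_m(z_m)$ converges to a point with $|w|\le C'$ and $D\ge1/C$. The last claim follows from Lemma \ref{est} and the Schwarz lemma for $L_\xi$.

(2) Let $g_m\colon\Omega\to\D$ be holomorphic. By Lemma \ref{osc}, the number $g(P):=\lim g_m(z_m)$ does not depend on the sequence $z_m\lto P$, and $g$ is continuous. Off a nowhere dense analytic subset of $\cZ$ the map $\Pi$ is unramified. There $(w,\sigma,y)$ are coordinates on $\C\times\cX$, and $g$ is the locally uniform limit of the functions $g_m\circ S_m^{-1}$ of $(w,y)$. By weak normality $g$ is holomorphic on $\cZ$.

Now take $g_m$ extremal for $c_\Omega(z_m,z'_m)$, with $g_m(z_m)=0$. Then $g(P)=0$, so $g(\cZ)\subset\D$ by the maximum principle. Thus $\lim c_\Omega(z_m,z_m')=c_\D(0,g(P'))\le c_\cZ(P,P')$.

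(3) By (2), $g(P):=\lim g_m(z_m)$ exists, is independent of the sequence, and satisfies $c_Q(g(P),g(P'))\le c_\cZ(P,P')$. Where $\Pi$ is unramified, $g$ is again the locally uniform limit of $g_m\circ S_m^{-1}$. So $g$ is holomorphic.

(4) The distances $c_\Omega(\gamma_m(y),a_m)$ are locally uniformly bounded in $y$. By the proof of (1), the maps $S_m\circ\gamma_m$ are eventually defined on any compact subset of $Y$, and they send it into a fixed compact subset of the Stein space $\C\times\cX$. By Montel's theorem they converge to a holomorphic map with values in $\cZ$. It is holomorphic for the weakly normal structure because $Y$ is weakly normal.
\end{proof}

\begin{cor}\label{axis}
\begin{enumerate}
\item For every $C$ there is $B$ such that $c_\Omega(z,\varphi_\xi(i\delta(z)))\le B$ for all $z$ near $\xi$ with $|L_\xi(z)|\le C\delta(z)$.
\item If $\xi$ is a boundary regular fixed point of $f$ with dilation $\lambda$, then for every $j\ge0$,
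$$\lim_{t\to0}c_\Omega\big(f^j(\varphi_\xi(it)),\varphi_\xi(i\lambda^jt)\big)=0.$$
\end{enumerate}
\end{cor}
\begin{proof}
It suffices to check both statements along arbitrary sequences. Then (1) follows from Proposition \ref{scal}(1),(2) with $t_m=\delta(z_m)$. By Lemma \ref{jwc}, both $f(\varphi_\xi(it_m))$ and $\varphi_\xi(i\lambda t_m)$ have limit $(i\lambda,o)$. This gives (2) for $j=1$, and the general case follows by induction.
\end{proof}

\subsection{Retracts of the scaling limit}
The same rigidity result will give the normal form in both time directions.

\begin{prop}\label{normal}
Let $\alpha$ be a holomorphic retraction of $\cZ$ onto $Z$, and let $\tau$ be an automorphism of $Z$. Assume that, for some $P\in Z$ and some positive $\lambda\ne1$, the set
\begin{equation}\label{track}
\{\Delta_{\lambda^{-j}}(\tau^j(P))\colon j\in\Z\}
\end{equation}
is relatively compact in $\cZ$. Then $Z=\HH_K$ for a subcone $K\subset K_\xi$, and in suitable coordinates on $K$ the map $\tau$ is a dilation of ratio $\lambda$.
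\end{prop}

The {\sl slope} of a holomorphic map $G\colon\cZ\to\cZ$ is the angular derivative
$$\slo(G):=\lim_{s\to+\infty}\frac{w(G(is,o))}{is}\in[0,\infty).$$
A {\sl vertical line} is a set $\cZ\cap(\C\times\{u\})$.

\begin{lemma}\label{julia}
Let $G,G'\colon\cZ\to\cZ$ be holomorphic.
\begin{enumerate}
\item $D\circ G\ge\slo(G)D$.
\item If equality holds at a point, then on the vertical line through it $G(w,u)=(\slo(G)w+b,u')$ with $b$ and $u'$ constant.
\item If $\slo(G)>0$, then $\slo(G'\circ G)=\slo(G')\slo(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parametrize a vertical line by $\iota(\eta)=(\eta+i|v(u)|^2,u)$, so that $D\circ\iota=\im\eta$. As $s\to\infty$ we have $\Delta_{1/s}(\iota(is))\to(i,o)$. Hence $c_\cZ(\iota(is),(is,o))\to0$, and so $w(G(\iota(is)))/is\to\slo(G)$.

For $e\in\C^N$ the function
$$H_e:=D+|v-e|^2=\im w-2\re\langle v,e\rangle+|e|^2$$
is positive and pluriharmonic. Since $|v|^2\le\im w$, we get $H_e(G(\iota(is)))/s\to\slo(G)$. By the Herglotz formula, $H_e\circ G\circ\iota\ge\slo(G)\im\eta$. Minimizing over $e$ gives (1).

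The function $D\circ G\circ\iota-\slo(G)\im\eta$ is superharmonic and nonnegative. If it has a zero, it vanishes identically. Then $|v\circ G\circ\iota|^2$ is harmonic, so $v\circ G\circ\iota$ is constant. As $v$ is finite, (2) follows.

Finally, (1) and the definition of slope give $|v(G(is,o))|^2=o(s)$. If $\slo(G)>0$, then $\Delta_{1/s}(G(is,o))\to(i\slo(G),o)$. So $c_\cZ(G(is,o),(i\slo(G)s,o))\to0$, which implies (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
Replacing $\tau$ by its inverse, we may assume $\lambda<1$. Put $G_k:=\tau^k\circ\alpha$. By hypothesis $\tau^j(P)$ stays at bounded distance from $(i\lambda^j,o)$. Since $G_k(\tau^j(P))=\tau^{j+k}(P)$, the point $G_k(i\lambda^j,o)$ stays at bounded distance from $(i\lambda^j,o)$ as $j\to-\infty$. Hence $\slo(G_k)>0$.

By Lemma \ref{julia}(3), $\slo(\alpha)=1$ and $\slo(G_1)\slo(G_{-1})=1$. By Lemma \ref{julia}(2), $\alpha$ is the identity on every vertical line that meets $Z$. So $Z=\cZ\cap(\C\times K)$ for an analytic set $K\subset K_\xi$. Lemma \ref{julia}(1), applied to $G_1$ and $G_{-1}$, gives $D\circ\tau=\slo(G_1)D$ on $Z$. Since $D(\tau^j(P))$ is comparable to $\lambda^j$, we have $\slo(G_1)=\lambda$. Therefore
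$$\tau(w,u)=(\lambda w+b(u),T(u)),\qquad\im b=|v\circ T|^2-\lambda|v|^2,$$
with $b$ holomorphic on $K$ and $T$ an automorphism of $K$.

Every forward $\tau$-orbit stays at bounded distance from that of $P$, so it converges to $(0,o)$. It follows that $o\in K$, $T(o)=o$ and $b(o)=0$. It also follows that every irreducible component of $K$ contains $o$. In particular $K$ has finitely many components.

Let $K_1$ be one of them. Polarizing the identity for $\im b$, we get
$$\frac{b(u)-\overline{b(u')}}{2i}=\langle v(Tu),v(Tu')\rangle-\lambda\langle v(u),v(u')\rangle,\qquad u,u'\in K_1.$$
Taking $u'=o$ gives $b=0$. Then $v\circ T=\sqrt\lambda\,U_1v$ on $K_1$ for a unitary matrix $U_1$.

Some power of $T$ preserves $K_1$. So the analytic set $v(K_1)\subset\C^N$ is mapped onto itself by $\mu U_2$, for some $0<\mu<1$ and some unitary $U_2$. Let $F$ be a germ at $0$ vanishing on $v(K_1)$, with lowest homogeneous term $F_s$ of degree $s$. Along a sequence $j\to\infty$ with $U_2^j\to I$ we have $\mu^{-js}F\circ(\mu U_2)^j\to F_s$. So $F_s$ vanishes on $v(K_1)$, and by induction so do all homogeneous terms of $F$. Thus $v(K_1)$ is homogeneous.

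Since $v$ is finite, $K_1$ is a component of the $\C^*$-invariant set $v^{-1}(v(K_1))$. Hence $K_1$ is invariant, and $K$ is a subcone. For $u\in K_1$, the continuous map $a\mapsto a^{-1}\cdot T(a\cdot u)$ takes values in a fiber of $v$, so it is constant. Thus $T$ commutes with the action.

The automorphism $u\mapsto\lambda^{-1/2\kappa}\cdot T(u)$ therefore preserves $|v|$ and acts on each finite dimensional space of homogeneous functions on $K$. It is an isometry for the supremum norm on $\{|v|\le1\}$, so it is diagonalizable with eigenvalues of modulus one. Eigenbases in sufficiently many degrees are the required coordinates.
\end{proof}

\begin{remark}
If $\xi$ is strongly pseudoconvex, then $h$ is an immersion, $K_\xi=\C^{q-1}$ and $v$ is linear. The retract $Z$ is smooth, so the subcone $K$ is a linear subspace. Hence $Z=\HH^k$, and $\tau$ has the form in Theorem \ref{known}.
\end{remark}

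\part{Forward iteration}

\section{Canonical Carath\'eodory models}

\begin{definition}
A {\sl Carath\'eodory model} for $f\colon\Omega\to\Omega$ is a triple $(Q,g,\psi)$, where $Q$ is a Carath\'eodory complete space, $\psi$ is an automorphism of $Q$, and $g\colon\Omega\to Q$ is holomorphic with $g\circ f=\psi\circ g$.

A Carath\'eodory model $(Z,\ell,\tau)$ is {\sl canonical} if for every $(Q,g,\psi)$ there is a unique holomorphic map $\Gamma\colon Z\to Q$ with $\Gamma\circ\ell=g$ and $\Gamma\circ\tau=\psi\circ\Gamma$. A canonical model is unique up to isomorphism.
\end{definition}

\begin{teo}\label{absF}
Let $(z_j)$ be an orbit of $f$. Assume that there are $\xi\in\partial\Omega$, $\nu_m\to\infty$ and $t_m\to0$ such that $c_\Omega(z_{\nu_m},\varphi_\xi(it_m))$ is bounded. Then $f$ has a canonical Carath\'eodory model $(Z,\ell,\tau)$, where $Z$ is a holomorphic retract of $\cZ$. Moreover:
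\begin{enumerate}
\item $\bigcup_j\tau^{-j}(\ell(\Omega))$ is dense in $Z$, and $\ell$ has generic rank $\dim Z$,
\item $c_Z(\ell(x),\ell(y))=\lim_jc_\Omega(f^j(x),f^j(y))$,
\item $z_{\nu_m+j}\lto\tau^j(\ell(z_0))$ for all $j\in\Z$.
\end{enumerate}
\end{teo}
\begin{proof}
By Proposition \ref{scal}(4), for every $j\ge0$ there is a holomorphic map $\alpha_j\colon\Omega\to\cZ$ with $f^{\nu_m-j}(x)\lto\alpha_j(x)$. Clearly $\alpha_{j+1}\circ f=\alpha_j$.

Let $Q$ be Carath\'eodory complete, and let $\gamma_j\colon\Omega\to Q$ be holomorphic maps with $\gamma_{j+1}\circ f=\gamma_j$. Since $\gamma_{\nu_m}(z_{\nu_m})=\gamma_0(z_0)$, Proposition \ref{scal}(3) gives a limit $\Gamma\colon\cZ\to Q$ of the maps $\gamma_{\nu_m}$. From $\gamma_{\nu_m}\circ f^{\nu_m-j}=\gamma_j$ we obtain
\begin{equation}\label{univ}
\Gamma\circ\alpha_j=\gamma_j,\qquad j\ge0.
\end{equation}

Apply this to $\gamma_j=\alpha_j$. We get $\alpha\colon\cZ\to\cZ$ with $\alpha\circ\alpha_j=\alpha_j$, and by construction $\alpha(\cZ)$ lies in the closure $Z$ of $\bigcup_j\alpha_j(\Omega)$. So $\alpha$ is a retraction onto $Z$. In particular $Z$ is Carath\'eodory complete. By density, \eqref{univ} determines $\Gamma$ on $Z$.

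The families $(\alpha_j\circ f)$ and $(\alpha_{j+1})$ give self-maps $\tau,\tau'$ of $Z$ with $\tau\circ\alpha_j=\alpha_j\circ f$ and $\tau'\circ\alpha_j=\alpha_{j+1}$. Both compositions of $\tau$ and $\tau'$ fix every $\alpha_j$, so $\tau'=\tau^{-1}$. Put $\ell:=\alpha_0$. Then $\ell\circ f=\tau\circ\ell$ and $\alpha_j=\tau^{-j}\circ\ell$, which gives (3) and the density in (1). For a model $(Q,g,\psi)$, formula \eqref{univ} with $\gamma_j=\psi^{-j}\circ g$ yields the unique morphism.

Since $\alpha$ maps onto $Z$, it has rank $\dim Z$ at some point where $\Pi$ is unramified. Near that point $\alpha$ is the uniform limit of $\alpha_{\nu_m}\circ S_m^{-1}$. So some $\alpha_{\nu_m}$, and hence $\ell$, has rank $\dim Z$ somewhere.

Finally, $\ell=\alpha_j\circ f^j$ gives the inequality $\le$ in (2). The sequence in (2) is non-increasing, and by Proposition \ref{scal}(2) its limit is at most $c_\cZ(\ell(x),\ell(y))\le c_Z(\ell(x),\ell(y))$.
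\end{proof}

\section{Main result on pull-back domains}

Recall from \cite{AB} the {\sl divergence rate} $c(f):=\lim_jk_\Omega(z,f^j(z))/j$. The map $f$ is hyperbolic when $c(f)>0$.

\begin{prop}\label{dw}
Let $f$ be hyperbolic, let $\lambda:=e^{-c(f)}$, and let $(z_j)$ be an orbit. Then all orbits converge to a boundary regular fixed point $\xi$ with $\lambda_\xi=\lambda$. There are $B$, $\nu_m\to\infty$ and $t_m\to0$ such that
\begin{equation}\label{window}
c_\Omega(z_{\nu_m+j},\varphi_\xi(i\lambda^jt_m))\le B\qquad\text{for }|j|\le m.
\end{equation}
\end{prop}
\begin{proof}
Write $\delta_j:=\delta(z_j)$. By \eqref{upper} and Lemma \ref{est}, $\delta_j^{1/j}\to\lambda$. The steps $c_\Omega(z_j,z_{j+1})$ are bounded, so $\Psi(z_j)$ converges by Lemma \ref{est}(1). The cluster set of $(z_j)$ is then finite, and $|z_{j+1}-z_j|\to0$ by Lemma \ref{est}(3). Hence $z_j$ converges to a point $\xi\in\partial\Omega$. By Lemma \ref{est}(3) again, so does every orbit.

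Fix $\theta\in(\lambda,1)$. Since $\delta_j/\theta^j\to0$, there are infinitely many {\sl good} indices $g$, for which $\delta_{g+j}\le\theta^j\delta_g$ for all $j\ge0$. By Lemma \ref{kor} and Corollary \ref{axis}(1), $c_\Omega(z_g,\varphi_\xi(i\delta_g))\le B_0$ for all large good $g$. Applying $f$ and Lemma \ref{est}(3), we see that $f(\varphi_\xi(i\delta_g))\to\xi$. Also $\liminf\delta_{j+1}/\delta_j\le\lambda$. By Lemma \ref{jwc}, $\xi$ is a boundary regular fixed point and $\lambda_\xi\le\lambda$.

By Corollary \ref{axis}(2), for each $j\ge0$ and all sufficiently large good $g$,
\begin{equation}\label{follow}
c_\Omega(z_{g+j},\varphi_\xi(i\lambda_\xi^j\delta_g))\le B_0+1.
\end{equation}
Lemma \ref{est} now gives, with $C$ independent of $j$,
$$-j\log\lambda_\xi-C\le c_\Omega(z_g,z_{g+j})\le k_\Omega(z_0,z_j).$$
Hence $\lambda_\xi\ge\lambda$. Finally, choose a good $g_m\ge m$ for which \eqref{follow} holds for $0\le j\le2m$. Put $\nu_m:=g_m+m$ and $t_m:=\lambda^m\delta_{g_m}$.
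\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF}]
Proposition \ref{dw} and Theorem \ref{absF} give a canonical model $(Z,\ell,\tau)$. Let $P:=\ell(z_0)$. By Theorem \ref{absF}(3), the point $\Delta_{\lambda^{-j}}(\tau^j(P))$ is the limit of $(z_{\nu_m+j})_m$ at the scale $\lambda^jt_m$. By \eqref{window} and Proposition \ref{scal}(1), these points lie in a compact set independent of $j$. So Proposition \ref{normal} applies.

The sets $\tau^{-j}(\ell(\Omega))$ increase, and each lies in one of the finitely many irreducible components of $Z$. Their union is dense, so $Z$ is irreducible.
\end{proof}

\begin{remark}
The function $\Theta:=-1/(w\circ\ell)$ maps $\Omega$ to $\HH$ and solves Valiron's equation $\Theta\circ f=\Theta/\lambda_\xi$.
\end{remark}

We turn to the first example. In \cite{AB,Ar,AAG}, a {\sl semi-model} is a triple $(Q,g,\psi)$ with $\psi$ an automorphism of $Q$, $g\circ f=\psi\circ g$ and $\bigcup_j\psi^{-j}(g(\Omega))=Q$. It is a {\sl canonical Kobayashi hyperbolic semi-model} if $Q$ is Kobayashi hyperbolic and every semi-model on a Kobayashi hyperbolic manifold factors through it.

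\begin{proof}[Proof of Theorem \ref{examples}(1)]
The domain is the preimage of the ball under $\Psi=(w,x_1^2,x_1x_2,x_2^3)$, and the radial derivative of $|\Psi|^2$ is positive on its boundary. The map $f$ is an automorphism of $\C^3$, and $f^{-j}(\Omega)$ is defined by
$$2\re(1-w)>\lambda^j|1-w|^2+|x_1|^4+|x_1x_2|^2+\lambda^{j/2}|x_2|^6.$$
These domains increase to
$$M:=\{2\re(1-w)>|x_1|^4+|x_1x_2|^2\}.$$
In particular $f(\Omega)\subset\Omega$. Since $\delta(f^j(0))\sim2\lambda^j$, the map is hyperbolic. The intertwining map of any semi-model extends to a holomorphic surjection from $M$ onto the base.

The maps $(w,x_1^2)$ and $(w,x_1x_2)$ both send $M$ onto $\{2\re(1-w)>|u|^2\}\cong\B^2$, and both define semi-models. Suppose that they factor through a semi-model $(Z,\ell,\tau)$ with $Z$ a Kobayashi hyperbolic complex space. Then there is a holomorphic map $\Gamma\colon Z\to\C^3$ with
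$$\Gamma\circ\ell=H:=(w,x_1^2,x_1x_2)\quad\text{on }M.$$
A fiber of $H$ consists of two points, or of a complex line $\{(w,0)\}\times\C$. On such a line $\ell$ is constant. Since $\ell(M)=Z$, the space $Z$ is irreducible and $\Gamma$ has finite fibers. So $\dim Z=3$ and $\Gamma$ is open. But $\Gamma(Z)=H(M)$ contains the origin and no point $(0,0,u)$ with $u\ne0$, a contradiction.
\end{proof}

The same argument shows that ``dense'' in Theorem \ref{mainF} cannot be replaced by ``equal''.

\part{Backward iteration}

\section{Canonical pre-models}

A {\sl backward orbit} is a sequence $(y_m)_{m\ge0}$ with $f(y_{m+1})=y_m$. It has {\sl bounded step} if $c_\Omega(y_m,y_{m+1})$ is bounded. We denote by $[y_m]$ the set of backward orbits $(y'_m)$ for which $c_\Omega(y_m,y'_m)$ is bounded.

\begin{definition}
A {\sl pre-model} for $f$ is a triple $(Y,g,\psi)$, where $Y$ is a connected weakly normal space (for instance a manifold), $\psi$ is an automorphism of $Y$, and $g\colon Y\to\Omega$ is holomorphic with $f\circ g=g\circ\psi$.

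Its backward orbits $(g(\psi^{-m}(y)))$, $y\in Y$, have bounded step and lie in one class. The pre-model is {\sl associated} with that class, and with $\zeta\in\partial\Omega$ if these orbits converge to $\zeta$. It {\sl factors} through $(Z,\ell,\tau)$ if there is a holomorphic map $\Gamma\colon Y\to Z$ with $\ell\circ\Gamma=g$ and $\Gamma\circ\psi=\tau\circ\Gamma$.
\end{definition}

\begin{teo}\label{absB}
Let $(y_m)$ be a backward orbit with bounded step. Assume that there are $\zeta\in\partial\Omega$ and $t_m\to0$ such that $c_\Omega(y_m,\varphi_\zeta(it_m))$ is bounded. Then there is a pre-model $(Z,\ell,\tau)$, where $Z$ is a holomorphic retract of the scaling limit $\cZ$ at $\zeta$, such that:
\begin{enumerate}
\item the map $P\mapsto(\ell(\tau^{-m}(P)))$ is a bijection $Z\to[y_m]$, and its inverse sends a backward orbit to its limit in $\cZ$,
\item every pre-model associated with $[y_m]$ factors uniquely through $(Z,\ell,\tau)$.
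\end{enumerate}
\end{teo}
\begin{proof}
By Proposition \ref{scal}(1), every $(y'_m)\in[y_m]$ has a limit $\iota(y')\in\cZ$. Since $f^{m-j}(y_m)=y_j$, Proposition \ref{scal}(3) gives limits $\alpha_j\colon\cZ\to\Omega$ of the maps $f^{m-j}$. They satisfy $f\circ\alpha_{j+1}=\alpha_j$ and
\begin{equation}\label{recover}
\alpha_j(\iota(y'))=y'_j.
\end{equation}
If $x_m\lto P$, then $c_\Omega(\alpha_j(P),y_j)\le\lim_mc_\Omega(x_m,y_m)<\infty$ for all $j$. So $(\alpha_j(P))\in[y_m]$, and we can define $\alpha(P):=\iota((\alpha_j(P)))$. By Proposition \ref{scal}(4), $\alpha$ is holomorphic. By \eqref{recover}, $\iota$ is injective and $\alpha$ is a retraction onto $Z:=\iota([y_m])$.

Since the step is bounded, $(y'_m)\mapsto(f(y'_m))$ is a bijection of $[y_m]$. Let $\tau$ be the corresponding bijection of $Z$. The maps $\tau^{\pm1}\circ\alpha$ are the limits of $\alpha_{m\mp1}$, so they are holomorphic by Proposition \ref{scal}(4). With $\ell:=\alpha_0|_Z$ we get $f\circ\ell=\ell\circ\tau$ and $\ell\circ\tau^{-m}=\alpha_m|_Z$, which proves (1).

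Let $(Y,g,\psi)$ be associated with $[y_m]$. By (1), the only possible factorization is $\Gamma(y)=\iota((g(\psi^{-m}(y))))$. This map intertwines $\psi$ with $\tau$, and it is holomorphic by Proposition \ref{scal}(4).
\end{proof}

\section{Main result at a repelling point}

In the rest of the paper $\zeta$ is a boundary repelling fixed point and $\lambda:=\lambda_\zeta$. By Lemma \ref{jwc} there are $\lambda_0>1$ and a ball $U$ centered at $\zeta$ such that
\begin{equation}\label{expand}
\delta(f(z))\ge\lambda_0\delta(z),\qquad z\in U\cap\Omega.
\end{equation}
We take $U$ so small that $\zeta$ is the only point of its fiber in $\overline U$. The next two results are proved in Sections \ref{secU} and \ref{secE}.

\begin{teo}[Uniqueness of backward orbits]\label{uniq}
Let $(y_m)$ be a backward orbit with bounded step converging to $\zeta$. Then $|L_\zeta(y_m)|/\delta(y_m)$ and $c_\Omega(y_m,\varphi_\zeta(i\delta(y_m)))$ are bounded. The class $[y_m]$ consists of all backward orbits with bounded step converging to $\zeta$.
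\end{teo}

\begin{teo}[Existence of backward orbits]\label{exist}
There is a backward orbit with bounded step converging to $\zeta$.
\end{teo}

\begin{proof}[Proof of Theorem \ref{mainB}]
Take $(y_m)$ from Theorem \ref{exist} and put $t_m:=\delta(y_m)$. Theorems \ref{uniq} and \ref{absB} give everything except the normal form. Let $P$ be the limit of $(y_m)$, so that $y_{m-j}\lto\tau^j(P)$ for all $j\in\Z$. We claim that there is $B$ such that, for each $j\in\Z$ and all large $m$,
$$c_\Omega(y_{m-j},\varphi_\zeta(i\lambda^jt_m))\le B.$$
For $j\ge0$ this follows from Theorem \ref{uniq} and Corollary \ref{axis}(2). It implies that $t_{m-j}$ is comparable to $\lambda^jt_m$ for large $m$, with constants independent of $j$. Shifting $m$, the same comparison holds for $j<0$. The claim for $j<0$ then follows from Theorem \ref{uniq}.

By Proposition \ref{scal}(1), the set \eqref{track} is relatively compact, and Proposition \ref{normal} applies.
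\end{proof}

\begin{remark}
The Kobayashi distance of the connected space $\HH_K$ is finite. So the orbits in Theorem \ref{mainB} also have bounded Kobayashi step, and $\ell(\HH_K)$ is the stable subset of $\zeta$ in the sense of \cite{AAG}. The restriction of $\ell$ to the vertical line over $o$ is a Poincar\'e function: $f(\ell(w,o))=\ell(\lambda w,o)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
Let $K$ be the zero set of homogeneous polynomials $F_j$ of degrees $d_j\ge1$. Choose an integer $k>\max d_j$, put $d:=2k+1$, and consider
$$\Omega:=\Big\{|w|^2+\sum_j|F_j(x)|^2+|x|^{2k}<1\Big\},\qquad f(w,x):=(w^d,d^{1/2k}wx).$$
This is a pull-back domain, since $|x|^{2k}$ is a sum of squared moduli of monomials. Put $s:=d|w|^{2k}$ and $G:=1+|w|^2+\dots+|w|^{2(d-1)}$. The inequality of the means gives $G\ge\max(1,s)$. The map $f$ multiplies $|x|^{2k}$ by $s$, each $|F_j|^2$ by $s^{d_j/k}$, and $1-|w|^2$ by $G$. So $f(\Omega)\subset\Omega$. The point $\zeta=(1,0)$ is repelling with dilation $d$.

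Every backward orbit converging to $\zeta$ has the form
$$y_m=\big(e^{i\eta/(2d^m)},\ d^{-m/2k}e^{i\eta/(4kd^m)}x\big)$$
for a unique $(\eta,x)\in\HH\times\C^n$. Along it $|L_\zeta(y_m)|$ is comparable to $d^{-m}$, and
$$\delta(y_m)=d^{-m}(\im\eta-|x|^{2k}+o(1))-(1+o(1))\sum_jd^{-md_j/k}|F_j(x)|^2.$$
If the step is bounded, Theorem \ref{uniq} forces $x\in K$ and $\im\eta>|x|^{2k}$.

Conversely, for such $(\eta,x)$ we have $y_m\in\Omega$ for large $m$, hence for all $m$. So $(\eta,x)\mapsto y_0$ defines a pre-model on the weak normalization of $\{x\in K,\ \im\eta>|x|^{2k}\}$, with automorphism $(d\eta,d^{1/2k}x)$. Its factorization through the canonical pre-model is bijective. The inverse is holomorphic, because $(\eta,x)$ is locally a holomorphic function of $y_m$ for large $m$.
\end{proof}

For $F=x_1x_2$ and $k=3$, the canonical pre-model is the union of two copies of $\{\im\eta>|x|^6\}$ glued along a half-plane. A pre-model on a connected manifold maps into only one of them. So already in $\C^3$ no pre-model on a manifold has the universal property.

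\section{Uniqueness of backward orbits}\label{secU}

\begin{proof}[Proof of Theorem \ref{uniq}]
By \eqref{expand}, $\delta(y_{m+1})\le\delta(y_m)/\lambda_0$ for large $m$. The two bounds follow from Lemma \ref{kor} and Corollary \ref{axis}(1). Every element of $[y_m]$ has bounded step, and it converges to $\zeta$ by Lemma \ref{est}(3).

For the converse we use the shift argument of \cite{AG}. Let $(y'_m)$ be another backward orbit with bounded step converging to $\zeta$. The ratios $\delta(y'_j)/\delta(y'_{j+1})$ are bounded. So for every large $m$ there is $j(m)$ such that $\delta(y'_{j(m)})$ is comparable to $\delta(y_m)$. Both $y_m$ and $y'_{j(m)}$ are then at bounded distance from $\varphi_\zeta(i\delta(y_m))$, so $c_\Omega(y_m,y'_{j(m)})\le B$.

If $j(m)\ge m$, applying $f^m$ gives $c_\Omega(y_0,y'_{j(m)-m})\le B$. If $j(m)\le m$, applying $f^{j(m)}$ gives $c_\Omega(y_{m-j(m)},y'_0)\le B$. Both orbits tend to the boundary and $\Omega$ is Carath\'eodory complete, so $|j(m)-m|$ is bounded. Since the steps are bounded, so is $c_\Omega(y_m,y'_m)$.
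\end{proof}

\section{Existence of backward orbits}\label{secE}

We use a stopping time, as in \cite{PC,AG,AAG,AFGK}. Here it is defined by the boundary distance rather than by a horosphere.

\begin{proof}[Proof of Theorem \ref{exist}]
For small $t$ put $x_j:=f^j(\varphi_\zeta(it))$. By Corollary \ref{axis}(2), $c_\Omega(x_j,x_{j+1})\le B$ with $B$ independent of $j$ and $t$. If $x_0,\dots,x_{k-1}\in U$, then \eqref{expand} and Lemma \ref{est}(1) give
\begin{equation}\label{drift}
|\Psi(x_j)-\Psi(\zeta)|\le C\delta(x_j)^{1/2},\qquad0\le j\le k,
\end{equation}
with $C$ independent of $k$ and $t$.

Since $\zeta$ is the only point of its fiber in $\overline U$, there is $\varepsilon>0$ with the following property. If in addition $\delta(x_{k-1})<\varepsilon$, then \eqref{drift} places $x_{k-1}$ in the ball concentric to $U$ of half the radius, and Lemma \ref{est}(3) gives $x_k\in U$. So the orbit stays in $U$ up to the first time $k(t)$ at which $\delta(x_{k(t)})\ge\varepsilon$. This time is finite by \eqref{expand}. It tends to infinity as $t\to0$, because the ratios $\delta(x_{j+1})/\delta(x_j)$ are bounded.

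The points $x_{k(t)}$ lie in a compact subset of $\Omega$, and $c_\Omega(x_{k(t)-m},x_{k(t)})\le mB$. Along a suitable sequence $t\to0$ we thus have $x_{k(t)-m}\to y_m\in\Omega$ for every $m$. The sequence $(y_m)$ is a backward orbit with step at most $B$. It lies in $\overline U$, and $\delta(y_m)\le\varepsilon\lambda_0^{1-m}$ for $m\ge1$. By \eqref{drift}, $\Psi(y_m)\to\Psi(\zeta)$. Hence $y_m\to\zeta$.
\end{proof}

\end{document}
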